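\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\P{\mathbb{P}}
\newcommand\NP{\mathbb{NP}}
\newcommand\opt{\mathrm{opt}}
\newcommand\TT[1]{\textnormal{\textsc{TomTrac}}$_{#1}(c)$}

\begin{document}
\title{A Complexity Dichotomy for Tomographic Particle Tracking with Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles with known initial positions in $\R^d$ are to be tracked from two X-rays per frame. Alpers and Gritzmann proved that this is $\NP$-hard when the costs of the moves are an arbitrary part of the input. We fix a convex function $c$, charge $c(v)$ for a displacement $v$, and bound the line sums by $K$. We determine the complexity for all $d$, $c$, $K$ and any number of frames. The problem is solvable in polynomial time if $c$ is affine in a viewing direction, or if $d=2$, $K\le2$ and $c$ is separable. In all other cases it is $\NP$-hard. For every norm, the minimum total path length cannot be approximated within any exponential factor, unless $\P=\NP$. For $d\ge3$ this holds even if no particle ever hides another.
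\end{abstract}

\maketitle

\section{Introduction}

We wish to recover the tracks of $n$ particles that are observed by two cameras at $t$ moments in time. Each camera reports how many particles lie on each line parallel to its viewing direction. Many families of tracks may agree with these data, and we look for one that minimizes the total cost of the moves between consecutive frames. For applications and background see \cite{AGMS,AG19}.

Alpers and Gritzmann \cite[Thm.~1]{AG18} showed that the problem reduces to bipartite matching if all positions are known. They also showed that it is $\NP$-hard, and hard to approximate, already if $t=2$ and the positions in the first frame are known \cite[Thm.~2, Cor.~2]{AG18}. Their reduction encodes a third X-ray in the costs, which therefore depend on the instance and on the individual particle. As they remark, such costs can be read as prior knowledge of individual velocities. The result leaves open what happens for a fixed geometric cost, such as the length of a move or its square.

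We answer this question for every convex function of the displacement and, for two frames, for every nondecreasing function of a norm. For convex costs we also determine exactly how the answer depends on the number of particles that may share a viewing line.

Two other lines of work are close to ours. If particles may coincide and the cost is a sum over the coordinates, then the coordinates can be transported independently. This is the idea behind the \emph{shadow} of Eckstein and Nutz \cite[Lemma~3.2]{EN}, and it covers the case of line sums at most one in Theorem~\ref{thm:two} below. With larger line sums, independent transport may put two particles on the same point. We show that this can be resolved optimally for line sums two, whereas line sums three cause $\NP$-hardness. Secondly, \'Custi\'c, Klinz and Woeginger \cite{CKW} proved for every norm that it is $\NP$-hard to group three given planar point sets into triangles of least total perimeter. For line sums one and $t=2$ our planar problem is also a three-dimensional assignment problem, but two of its index sets are families of parallel lines, and its complexity does depend on the norm.

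Section~\ref{sec:not} fixes the notation and summarizes the results. Section~\ref{sec:poly} contains the algorithms and Section~\ref{sec:hard} the hardness proofs. Section~\ref{sec:concl} lists the questions that remain.

\section{Notation, basics and main results}\label{sec:not}

\subsection{Discrete tomography}
Let $[n]=\{1,\dots,n\}$. We fix $d\ge2$ and two different lines $S_1,S_2\subseteq\R^d$ spanned by integer vectors. Translates of $S_1$ are called \emph{rows}, and translates of $S_2$ \emph{columns}. The two \emph{X-rays} of a finite set $F\subseteq\Q^d$ list the number of points of $F$ on each row and each column. These numbers are the \emph{line sums}. The \emph{grid} of given X-ray data consists of the intersection points of rows and columns with positive line sums.

The X-ray constraints on the grid form a totally unimodular system. Hence one can decide in polynomial time whether a set with given X-rays exists, and find one of maximum weight for given weights on the grid points; see \cite{AG18}.

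All classes of costs considered below are invariant under linear changes of coordinates. In the proofs we therefore assume that $S_1$ is the $x$-axis and $S_2$ is the $y$-axis.

\subsection{Basic algorithmic problems}
Fix $c:\R^d\to\R$ and $K\in\N\cup\{\infty\}$.

\medskip
\noindent\TT{K}.
\begin{description}
\item[Instance] An integer $t\ge2$, a set $F^{(1)}=\{p_1^{(1)},\dots,p_n^{(1)}\}$ of $n$ points in $\Q^d$, and, for $\tau=2,\dots,t$, X-ray data with all line sums at most $K$.
\item[Task] For $\tau=2,\dots,t$ find $n$ distinct points $p_1^{(\tau)},\dots,p_n^{(\tau)}$ that form a set $F^{(\tau)}$ with the given X-rays, such that
\[
\sum_{\tau=2}^t\sum_{i=1}^n c\bigl(p_i^{(\tau)}-p_i^{(\tau-1)}\bigr)
\]
is minimal, or report that no such sets exist.
\end{description}
\medskip

We write $\opt$ for the minimum. In algorithmic statements we assume that $c$ is rational on $\Q^d$ and computable in polynomial time. The hardness results need no such assumption, since the reductions never evaluate $c$. They use only finitely many rational constants that depend on it.

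The X-rays of a set determine the sum of its points. Hence \emph{subtracting an affine function from $c$ changes the costs of all solutions of an instance by the same amount}.

We call a convex function $c$ \emph{degenerate} if its restriction to $S_1$ or to $S_2$ is affine. For $d=2$ we call $c$ \emph{separable} if $c(x,y)=f(x)+g(y)$ in the coordinates above. The Euclidean norm is never separable. Its square is separable if, and only if, the original lines $S_1,S_2$ are perpendicular.

\subsection{Main results}
Our main result, Theorem~\ref{thm:main}, is the following classification of \TT{K} for convex $c$. The algorithms allow $t$ to be part of the input, and the hardness statements hold for every fixed $t\ge2$.

\begin{center}
\begin{tabular}{lll}
\toprule
 & $K\in\{1,2\}$ & $K\ge3$\\
\midrule
$c$ degenerate & polynomial & polynomial\\
$c$ nondegenerate, $d=2$, separable & polynomial & $\NP$-hard\\
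$c$ nondegenerate, $d=2$, not separable & $\NP$-hard & $\NP$-hard\\
$c$ nondegenerate, $d\ge3$ & $\NP$-hard & $\NP$-hard\\
\bottomrule
\end{tabular}
\end{center}

\noindent For $c\ge0$, none of the hard cases has a polynomial-time approximation scheme, unless $\P=\NP$.

Theorem~\ref{thm:radial} drops convexity. For $t=2$, any norm and any nondecreasing $h$, the cost $h(\|\cdot\|)$ leads to an $\NP$-hard problem, except when $h$ is constant on $(0,\infty)$. For powers of norms, no exponential approximation factor can be achieved. Theorem~\ref{thm:total} gives the dichotomy for convex costs and $K=\infty$ when the first frame, too, is known only through its X-rays.

\section{Polynomial-time solvable cases}\label{sec:poly}

\subsection{Degenerate costs}

\begin{thm}\label{thm:deg}
If $c$ is convex and degenerate, then \TT{\infty} can be solved in polynomial time.
\end{thm}

\begin{proof}
Suppose that $c$ is affine on $S_1$. All affine minorants of $c$ have the same slope along $S_1$, and $c$ is their supremum. After subtracting a linear function, $c$ is therefore independent of $x$. The cost of a move then depends only on the rows in which it starts and ends. So the minimum cost of a perfect matching between $F^{(\tau-1)}$ and $F^{(\tau)}$ depends only on the X-rays. It suffices to choose arbitrary sets with the given X-rays and to match consecutive ones optimally.
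\end{proof}

\subsection{A matching model for line sums at most two}

\begin{thm}\label{thm:two}
If $d=2$ and $c$ is convex and separable, then \TT{2} can be solved in polynomial time.
\end{thm}

Write $c(x,y)=f(x)+g(y)$ with $f(x)=c(x,0)$. Both summands are convex. Let $a_1^{(\tau)}\le\dots\le a_n^{(\tau)}$ be the $x$-coordinates prescribed at time $\tau$, listed with multiplicity. We call their indices \emph{$x$-slots}, and define $y$-slots likewise. At time $1$ we fix an allocation of the particles to the slots that agrees with $F^{(1)}$.

A \emph{schedule} specifies, for each axis and each $\theta\in\{2,\dots,t\}$, a permutation $\sigma$ of $[n]$. The particle in slot $i$ at time $\theta-1$ is in slot $\sigma(i)$ at time $\theta$. Two particles \emph{meet} at a time $\tau\ge2$ if they share a row or a column, and they \emph{collide} if they share both. The solutions of the instance are given by the schedules without collisions.

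A collision of $p$ and $q$ at time $\tau$ is \emph{primary} if neither $p$ nor $q$ meets a third particle at any of the times $2,\dots,\tau$. We first show that only primary collisions matter. The next lemma also holds with the axes interchanged.

\begin{lem}\label{lem:exchange}
Let $2\le\theta\le\tau$. Suppose that $p$ and $q$ collide at time $\tau$ and meet no third particle at the times $\theta,\dots,\tau$. Let $u$ be a third particle, and exchange the $x$-slots of $p$ and $u$ at all times from $\theta$ on. Then none of $p,q,u$ takes part in a collision at the times $\theta,\dots,\tau$, or in a primary collision after $\tau$. The exchange creates no new primary collision, and no new collision up to time $\tau$.
\end{lem}

\begin{proof}
Consider the times $\theta,\dots,\tau$ after the exchange. The particles $p$ and $q$ can share a row only with each other, and $u$ and $q$ can share a column only with each other. So none of the three collides. At time $\tau$ the particle $q$ meets both $p$ and $u$. Hence no later collision involving one of the three is primary.

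Every other collision takes place before $\theta$, where nothing has changed, or involves two particles whose tracks have not changed. Whether a collision is primary depends only on the two tracks and the line sums.
\end{proof}

\begin{lem}\label{lem:free}
A schedule without primary collisions can be turned, in polynomial time, into a schedule of the same cost without collisions.
\end{lem}

\begin{proof}
Let $\tau$ be the earliest time of a collision, say of $p$ and $q$. It is not primary, so there is a last time $\theta-1\in\{2,\dots,\tau\}$ at which one of the two meets a third particle. By symmetry, let $p$ share a column with $u$ at that time. Since the line sums are at most two, $\theta-1<\tau$.

Apply Lemma~\ref{lem:exchange}. The cost is unchanged, because $p$ and $u$ have the same $x$-coordinate at time $\theta-1$. There is still no primary collision and no collision before $\tau$, and there are fewer collisions at $\tau$. So the process ends after at most $nt$ rounds.
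\end{proof}

Next we compute the price of departing from the sorted order. Fix an axis, say the $x$-axis, and a time $\theta\ge2$, and put $C_{i,j}=f(a_j^{(\theta)}-a_i^{(\theta-1)})$. Convexity gives the Monge inequalities (cf.~\cite{BKR})
\[
\mu_{i,j}:=C_{i,j+1}+C_{i+1,j}-C_{i,j}-C_{i+1,j+1}\ge0\qquad(i,j\in[n-1]).
\]
The \emph{excess} of a permutation $\sigma$ is $\sum_i(C_{i,\sigma(i)}-C_{i,i})$. We say that $\sigma$ \emph{crosses} $i\in[n-1]$ if $\sigma([i])\ne[i]$. For $I\subseteq[n-1]$ let
\[
W(I)=\sum_{i\in I}\mu_{i,i}+\sum_{i:\ i-1,\,i\in I}\pi_i,
\qquad\text{where }\pi_i=\min\{\mu_{i-1,i},\mu_{i,i-1}\}.
\]

\begin{lem}\label{lem:monge}
A permutation that crosses every $i\in I$ has excess at least $W(I)$. If $I$ contains no three consecutive integers, then the product of the transpositions $(i,i+1)$, $i\in I$, in a suitable and efficiently computable order, has excess $W(I)$.
\end{lem}

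\begin{proof}
Let $D(i,j)=\min\{i,j\}-|\{k\le i:\sigma(k)\le j\}|$. This is a nonnegative integer, and it vanishes if $i$ or $j$ is $0$ or $n$. Summation by parts in both indices shows that the excess equals $\sum_{i,j\in[n-1]}\mu_{i,j}D(i,j)$. If $\sigma$ crosses $i$, then $D(i,i)\ge1$. Further,
\[
D(i-1,i-1)+D(i,i)-D(i-1,i)-D(i,i-1)
\]
equals $0$ if $\sigma(i)=i$, and $1$ otherwise. So if $\sigma$ crosses $i-1$ and $i$, then $D(i-1,i)+D(i,i-1)\ge1$. This proves the lower bound.

The maximal runs of consecutive integers in $I$ act on disjoint intervals of slots, so their contributions to $D$ add up. A run $\{i\}$ contributes a single $1$, at $(i,i)$. A run $\{i-1,i\}$ contributes a $1$ at $(i-1,i-1)$, at $(i,i)$, and at one of $(i-1,i)$ and $(i,i-1)$. The two orders of its transpositions give the two possibilities, and we take the cheaper one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
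Consider the \emph{sorted schedule}, in which all permutations are the identity, and let $c_0$ be its cost. A pair $P$ of particles is \emph{critical} if it has a primary collision in this schedule. Let $\tau_P$ be the time of its first collision, which is then primary as well. Critical pairs are disjoint: if two of them shared a particle, the later of their first collisions would not be primary. On each axis, a critical pair occupies two consecutive slots.

\emph{An auxiliary graph.}
For each axis and each $\theta\ge2$ take a path whose vertices are the $n$ slots. Its edge $i$ joins the slots $i$ and $i+1$ and has the weight $w=\mu_{i,i}$ belonging to this axis and time. For each critical pair $P$, identify its slots on all paths with $\theta\le\tau_P$ to a single \emph{critical vertex} $P$. Then delete all loops and all edges without a critical end. Call the resulting multigraph $H$.

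A noncritical vertex $z$ is a slot $i$ of a single path. If it has degree two in $H$, it gets the \emph{penalty} $\pi(z)=\pi_i$. All other vertices get penalty $0$. For a set $J$ of edges, let $W(J)$ be its weight plus the penalties of all vertices incident with two edges of $J$. We call $J$ a \emph{cover} if every critical vertex is incident with an edge of $J$.

At a slot that was merged into a critical vertex, one path edge has become a loop. So two consecutive edges of a path can both survive only if their common vertex is noncritical. It follows that no three consecutive edges survive, and that $W(J)$ is the sum over all paths of the quantities $W(I)$ of Lemma~\ref{lem:monge}. We claim that
\begin{equation}\label{eq:cover}
\opt=c_0+\min\{W(J):J\text{ is a cover}\},
\end{equation}
and that the instance is infeasible if there is no cover.

\emph{From a solution to a cover.}
Given a schedule without collisions, let $J$ consist of the edges of $H$ that are crossed by the corresponding permutations. By Lemma~\ref{lem:monge} the cost is at least $c_0+W(J)$. Suppose that $J$ misses $P$. Then all permutations with $\theta\le\tau_P$ map the two slots of $P$ onto themselves, so $P$ collides at time $\tau_P$. This contradiction shows that $J$ is a cover.

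\emph{From a cover to a solution.}
Deleting edges does not increase $W$, so let $J$ be an inclusion-minimal cover. Each $e\in J$ then has a critical end $P(e)$ that is incident with no other edge of $J$.

Start with the sorted schedule, and process the edges of $J$ by increasing $\theta$, using the order of Lemma~\ref{lem:monge} within each path. To process edge $i$ of a path with time $\theta$, exchange the occupants of the slots $i$ and $i+1$ of that axis at all times from $\theta$ on. Since no edge with a later time has been processed, these are the same two particles throughout. Only the permutation of this path changes, so the final cost is $c_0+W(J)$.

Let $P$ be critical, and let $e$ be the first processed edge incident with $P$. Its time $\theta$ is at most $\tau_P$. The edges processed before $e$ have times at most $\tau_P$ and are not incident with $P$, so they do not touch the slots of $P$. Thus, when $e$ is reached, the tracks of $P$ are still those of the sorted schedule.

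Applied to $P(e)$, this observation shows that the processing of every $e\in J$ is an exchange as in Lemma~\ref{lem:exchange}, with $\{p,q\}=P(e)$ and $\tau=\tau_{P(e)}$. Hence no new primary collision is ever created. Now let $P$ be any critical pair. At its first edge, one of the two exchanged particles belongs to $P$. The pair has no collision before the time $\theta$ of this edge, and by Lemma~\ref{lem:exchange} it is left with no primary collision from $\theta$ on. So the final schedule has no primary collision. Lemma~\ref{lem:free} turns it into a solution of cost $c_0+W(J)$, which proves \eqref{eq:cover}.

\emph{Finding an optimal cover.}
We adapt the classical reduction of edge covers to matchings \cite[Ch.~19]{Sch}. A cover exists unless some critical vertex is isolated. For critical $P$, let $\kappa(P)$ be the minimum of $w(e)+\pi(z)$ over all edges $e=Pz$. Set $\kappa=0$ at the other vertices. For a matching $M$ of $H$ put
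\[
W'(M)=w(M)+\sum_{P\text{ missed by }M}\kappa(P)
=\sum_P\kappa(P)-\sum_{e=zz'\in M}\bigl(\kappa(z)+\kappa(z')-w(e)\bigr).
\]

Given $M$, add for each missed $P$ an edge that attains $\kappa(P)$. This yields a cover $J$. If both edges at a noncritical vertex $z$ lie in $J$, then one of them is not in $M$, and its term $\kappa(P)$ includes $\pi(z)$. Hence $W(J)\le W'(M)$.

Conversely, an inclusion-minimal cover $J$ is a disjoint union of stars, and in a star with at least two edges all leaves are critical. Let $M$ contain one edge of each star. Every other edge $e=Pz$, with leaf $P$, satisfies $\kappa(P)\le w(e)+\pi(z)$. If $\pi(z)>0$, then the star has exactly two edges, so $\pi(z)$ is used once and is part of $W(J)$. Hence $W'(M)\le W(J)$.

It therefore suffices to minimize $W'$. This is a maximum weight matching problem in a graph with $O(nt)$ vertices and edges, which can be solved in polynomial time \cite{Ed}.
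\end{proof}

\begin{cor}\label{cor:approx}
Let $d=2$ and $c=\|\cdot\|^s$ for a norm and $s\in\N$. Then \TT{2} has a polynomial-time constant-factor approximation.
\end{cor}

\begin{proof}
Solve the problem for the cost $|x|^s+|y|^s$, which is within constant factors of $c$.
\end{proof}

\section{$\NP$-hard cases}\label{sec:hard}

We call a version of the problem \emph{hard with a linear gap} if, for some $\gamma>0$, it is $\NP$-hard to find a solution of cost at most $\opt+\gamma n$.

\subsection{On the complexity of separable costs}

\begin{thm}\label{thm:three}
Let $d=2$, and let $c$ be convex, separable and nondegenerate. Then \TT{3} is hard with a linear gap for $t=2$.
\end{thm}

\begin{proof}
For some $\varepsilon_1>0$ it is $\NP$-hard to approximate the minimum vertex cover of a $3$-regular graph within the factor $1+\varepsilon_1$ \cite{AK}. We reduce from this problem.

Neither $f$ nor $g$ is affine. After rescaling, neither is affine on $[-1,1]$, and after subtracting affine functions we have $f(\pm1)=g(\pm1)=0$. By convexity, both functions are negative on $(-1,1)$ and positive outside $[-1,1]$. Outside $(-2,2)$ they are at least $\eta=\min\{|f(0)|,|g(0)|\}$. Fix a rational $\varepsilon\in(0,1)$ so small that
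\[
0<\lambda:=f(-1-\varepsilon)-f(1-\varepsilon)\le\eta .
\]

Let a $3$-regular graph have the vertices $v\in[N]$ and the edges $e\in[3N/2]$. In the second frame, each vertex $v$ gets the columns $x=8v,\,8v+2,\,8v+4,\,8v+6$ with sums $2,3,3,1$, and the row $y=-2v$ with sum $3$. Each edge $e$ gets the rows $y=4e,\,4e+2$ with sums $3,1$. In the first frame, $v$ has nine particles. If $e$ is the $i$-th edge at $v$, we put
\[
u_{v,i}=(8v+2i-1,\,-2v),\quad p_{v,i}=(8v+2i-1,\,4e),\quad q_{v,i}=(8v+2i-2,\,4e+1).
\]
Finally we shift each $u_{v,1}$ to the right by $\varepsilon$. Thus $n=9N$, and all line sums are at most $3$.

All grid points have even coordinates. Call a move \emph{regular} if it keeps each even coordinate and rounds each other coordinate up or down to an adjacent even integer. The \emph{surcharge} of a move is its cost minus that of the cheapest regular move of the same particle. The regular move of $u_{v,1}$ to the left has surcharge $\lambda$. All other regular moves have surcharge $0$, and irregular moves have surcharge at least $\eta\ge\lambda$.

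Let $U$ be a vertex cover. For $v\in U$ move all $u_{v,i}$ left and all $p_{v,i}$ right, and for $v\notin U$ do the opposite. For each edge choose an end in $U$, move the corresponding particle $q_{v,i}$ down, and move that of the other end up. These regular moves give distinct points with the prescribed line sums. The total surcharge is $\lambda|U|$.

Conversely, given a solution, let $U$ be the set of vertices that have a particle with positive surcharge. The total surcharge is at least $\lambda|U|$. Let $v\notin U$. Its nine particles move regularly and fill its four columns. Reading the column sums from left to right shows that $u_{v,i}$ and $p_{v,i}$ move in opposite directions for each $i$. Now $u_{v,1}$ moves right. To avoid collisions, so do $u_{v,2}$ and then $u_{v,3}$. Hence each $p_{v,i}$ moves to $(8v+2i-2,4e)$, which forces $q_{v,i}$ into the row $4e+2$. This row has sum $1$, so no edge has both ends outside $U$.

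Thus $U$ is a vertex cover, and the least total surcharge is $\lambda k$, where $k\ge N/2$ is the minimum size of a cover. A solution of cost at most $\opt+\gamma n$ yields a cover of size at most $(1+18\gamma/\lambda)k$. Take $\gamma=\varepsilon_1\lambda/18$.
\end{proof}

\subsection{A coloring problem}\label{sec:col}
The remaining reductions start from \textsc{3D-Matching}. An instance consists of disjoint sets $V_1,V_2,V_3$ of $\nu$ \emph{elements} each, and of $m$ \emph{triples} from $V_1\times V_2\times V_3$. Every element lies in one, two or three triples, so $m\le3\nu$. By Petrank's theorem \cite{Pe}, there is an $\varepsilon_0>0$ for which it is $\NP$-hard to distinguish instances with a perfect matching (\emph{yes-instances}) from those in which every matching has fewer than $(1-\varepsilon_0)\nu$ triples.

We restate this as an edge coloring problem, similar to the timetable problem of \cite{EIS}. Let $\Gamma$ be the bipartite graph with an edge $(T,e)$ whenever the triple $T$ contains the element $e$. The colors are $1,2,3$, and $i+1$ is read cyclically. Every vertex has a \emph{palette}, a multiset of colors whose size is its degree. The palette of a triple is $\{1,2,3\}$. The palette of $e\in V_i$ contains $i$ once and $i+1$ exactly $\deg e-1$ times. Each color occurs $m$ times in the palettes of the triples and $m$ times in those of the elements.

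A partial edge coloring is \emph{admissible} if, at every vertex whose edges are all colored, their colors form its palette.

\begin{lem}\label{lem:col}
Admissible colorings of all edges correspond bijectively to perfect matchings. An admissible coloring with $k$ uncolored edges yields, in polynomial time, a matching of at least $\nu-3k$ triples.
\end{lem}

\begin{proof}
Given a perfect matching and $e\in V_i$, color $(T,e)$ with $i$ if $T$ is in the matching, and with $i+1$ otherwise. This is admissible.

Conversely, call a triple \emph{clean} if all edges at its three elements are colored. At most $3k$ triples are not clean. At a clean triple the edge to $V_i$ has color $i$ or $i+1$, and the three colors differ. So either this edge has color $i$ for every $i$, in which case we select the triple, or it has color $i+1$ for every $i$. By the palettes of the elements, the selected triples are disjoint. Every element of $V_1$ that lies only in clean triples lies in a selected one, and there are at least $\nu-3k$ such elements. For $k=0$ the two constructions are inverse to each other.
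\end{proof}

Put $\delta=\varepsilon_0/540$. If $n\le12m$, then $15\delta n\le\varepsilon_0\nu$. For such $n$ we obtain:
\begin{itemize}
\item[($*$)] It is $\NP$-hard to find, for yes-instances, an admissible coloring with at most $5\delta n$ uncolored edges.
\end{itemize}
In particular, the tracking instances below need to be feasible only when they come from yes-instances.

We also need a way to keep the parts of a construction apart. Call a seminorm $\rho$ \emph{transversal} if it is positive on $S_1\setminus\{0\}$ and on $S_2\setminus\{0\}$.

\begin{lem}\label{lem:semi}
If $c$ is convex and nondegenerate, then, after subtracting an affine function, $c\ge\rho$ for a transversal seminorm $\rho$.
\end{lem}

\begin{proof}
The function $c$ is the supremum of its affine minorants and is not affine on $S_i$. So it has affine minorants $A_i,A_i'$ such that the linear part $\ell_i$ of $A_i-A_i'$ does not vanish on $S_i$. Now
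\[
c\ge\tfrac12\sum_{i=1}^2\max\{A_i,A_i'\}=\tfrac14\sum_{i=1}^2(A_i+A_i')+\tfrac14\sum_{i=1}^2|A_i-A_i'|,
\]
and the last term is at least $\rho:=(|\ell_1|+|\ell_2|)/4$ minus a constant.
\end{proof}

Let $\rho$ be transversal, with values between the positive rationals $\rho_-$ and $\rho_+$ at the first two unit vectors. Given $N$ and $R'$, put $Y=\lceil R'/\rho_-\rceil$ and $X=\lceil(R'+NY\rho_+)/\rho_-\rceil$. The triangle inequality gives
\begin{equation}\label{eq:space}
\rho(iX,jY,0,\dots,0)\ge R'\qquad\text{for all }(i,j)\in\Z^2\setminus\{0\}\text{ with }|j|\le N.
\end{equation}
In the constructions below, all points lie within a bounded distance of \emph{anchors} $(iX,jY,0,\dots,0)$ with $j\in[N]$. By \eqref{eq:space} we can make $\rho$ exceed any given bound on all moves between different anchors, using numbers of polynomial length. We number the vertices of $\Gamma$ by $1,\dots,N$ and identify them with their numbers.

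\subsection{On the complexity of non-separable costs}

The following lemma finds the same $3\times3$ pattern in every non-separable convex function. No smoothness is required.

\begin{lem}\label{lem:pattern}
Let $c:\R^2\to\R$ be convex and not separable. Then there are rationals $a_i,b_i$, reals $\alpha_i,\beta_i$ $(i\in[3])$ and $\eta>0$ such that
\[
c(a_i,b_i)=\alpha_i+\beta_i,\qquad c(a_i,b_j)\ge\alpha_i+\beta_j+\eta\quad(i\ne j).
\]
\end{lem}

\begin{proof}
It suffices to find real $a_i,b_j$ for which the assignment problem with costs $c_{ij}=c(a_i,b_j)$ has a unique optimum. Indeed, by continuity they can then be taken rational, and after renumbering the optimum is the identity. It stays optimal when the off-diagonal costs are lowered by a small $\eta>0$. Linear programming duality then provides $\alpha_i$ and $\beta_j$.

Suppose that the optimum is never unique. As $c$ is not separable, there are $a_1,a_2,b_1,b_2$ with $\Delta:=c_{12}+c_{21}-c_{11}-c_{22}>0$. Let $(a_3,b_3)=(x,y)$ vary, and put
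\begin{align*}
A&=c(x,b_1)+c(a_1,y)-c_{11},&\varphi(x)&=c(x,b_2)-c(x,b_1)+c_{21}-c_{22},\\
B&=c(x,b_2)+c(a_2,y)-c_{22},&\psi(y)&=c(a_2,y)-c(a_1,y)+c_{12}-c_{22}.
\end{align*}
Then $B-A=\varphi(x)+\psi(y)-\Delta$. After subtracting $c_{11}+c_{22}$, the six permutations cost
\[
c(x,y),\quad c(x,y)+\Delta,\quad A,\quad B,\quad A+\varphi(x),\quad A+\psi(y).
\]
Since the minimum is attained at least twice,
\begin{equation}\label{eq:min}
c(x,y)=\min\{A,B\}\qquad\text{whenever }\varphi(x)>0,\ \psi(y)>0,\ A\ne B.
\end{equation}

The function $\varphi$ is locally Lipschitz, with $\varphi(a_2)=0$ and $\varphi(a_1)=\Delta$. So there is an $x_0$ with $0<\varphi(x_0)<\Delta$ at which $c(\cdot,b_1)$ and $c(\cdot,b_2)$ are differentiable and $\varphi'(x_0)\ne0$. Since $\psi(b_2)=0$ and $\psi(b_1)=\Delta$, there is a $y_0$ with $\psi(y_0)=\Delta-\varphi(x_0)>0$.

For $y=y_0$, the functions $A$ and $B$ of $x$ agree at $x_0$ and have different derivatives there. By \eqref{eq:min} and continuity, $c(\cdot,y_0)=\min\{A,B\}$ near $x_0$. So the left derivative of $c(\cdot,y_0)$ at $x_0$ exceeds its right derivative. This contradicts convexity.
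\end{proof}

\begin{thm}\label{thm:one}
Let $d=2$, and let $c$ be convex, nondegenerate and not separable. Then \TT{1} is hard with a linear gap for $t=2$.
\end{thm}

\begin{proof}
Normalize $c$ as in Lemma~\ref{lem:semi}, and apply Lemma~\ref{lem:pattern}. For each triple $T$ and each color $i$ introduce a column of color $i$ within $\varepsilon$ of $x=TX+a_i$. For each element $e$ and each entry $j$ of its palette introduce a row of color $j$ within $\varepsilon$ of $y=eY+b_j$. These lines are chosen distinct and have sum $1$. For each edge $(T,e)$ place a particle within $\varepsilon$ of $(TX,eY)$, no two of them on a common row or column. Thus $n=3m$.

From the cost of a move into a column of color $i$ and a row of color $j$ we subtract $\alpha_i+\beta_j$. This changes the costs of all solutions by the same amount. We call the result the \emph{reduced cost}. Choose the constant $\varepsilon$ so small that, when the particle $(T,e)$ moves to a column of $T$ and a row of $e$, the original cost is within $\eta\delta/8$ of the corresponding $c(a_i,b_j)$. Choose $X,Y$ so that all other moves have reduced cost at least $\eta$.

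Given a solution, color $(T,e)$ with $i$ if its particle moves to a column of $T$ and a row of $e$ that both have color $i$. Leave it uncolored otherwise. The coloring is admissible, since every line takes one particle and a vertex has as many lines as edges. If $k$ edges are uncolored, the reduced cost is at least $k\eta-n\eta\delta/8$.

For a yes-instance, an admissible coloring of all edges gives a solution of reduced cost at most $n\eta\delta/8$. So every solution of cost at most $\opt+n\eta\delta/2$ has $k\le\delta n$, and ($*$) applies.
\end{proof}

\subsection{On the complexity of avoiding long moves}

The next result does not refer to a cost function. Let $K_2=8$, and let $K_d=1$ for $d\ge3$.

\begin{thm}\label{thm:gap}
Fix a norm $\|\cdot\|$ and a transversal seminorm $\rho$ on $\R^d$. Given an instance of \textnormal{\textsc{3D-Matching}} and rationals $r,R>0$, call a displacement $v$ short if $\|v\|\le r$, and long if $\rho(v)\ge R$. One can construct in polynomial time a tracking instance with $t=2$, $n\in\{6m,12m\}$, line sums at most $K_d$, and no point of $F^{(1)}$ on the grid of the second frame, such that:
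\begin{enumerate}
\item[(i)] every admissible coloring of all edges gives a solution with short moves only;
\item[(ii)] a solution with $k$ long moves gives an admissible coloring with at most $5k$ uncolored edges.
\end{enumerate}
For $d\ge3$, each plane parallel to $S_1+S_2$ contains at most one particle in the first frame and at most two in the second.
\end{thm}

\begin{proof}
\emph{The case $d\ge3$.} We use only the first three coordinates and call the third one the height. For a vertex $z$ of $\Gamma$ and a color $j$ let $o(z,j)=(zX,jY)$. Give each edge $(T,e)$, $e\in V_i$, its own height in $(0,\varepsilon)$. In the plane at this height prescribe sum $1$ for the two columns and the two rows through $o(T,i)$ and $o(e,i+1)$. A set with these X-rays contains in this plane either
\[
\{o(T,i),\,o(e,i+1)\}\qquad\text{or}\qquad\{o(T,i+1),\,o(e,i)\}.
\]
We read these choices as the colors $i$ and $i+1$ of the edge, respectively.

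The $6m$ particles start at distinct heights in $(-\varepsilon,0)$. For each triple $T$ there is one at each of $o(T,1),o(T,2),o(T,3)$. For each $e\in V_i$ there is one at $o(e,i+1)$, and there are $\deg e-1$ at $o(e,i)$. Choose $\varepsilon,X,Y$ so that moves which change only the height are short and all others are long.

The $\deg z$ points of the second frame with $x=zX$ can all be reached by changes of height if, and only if, the colors at $z$ form its palette. This proves (i). For (ii), uncolor every edge whose plane receives a long move.

\emph{The case $d=2$.} Each triple $T$ gets the columns $x=TX+i\varepsilon$, $i\in[3]$, with sums $3(3-i)+1$. Each element $e$ gets the rows $y=eY+j\varepsilon$, $j\in[3]$, with sums
\[
(3-j)\deg e+(\text{multiplicity of the color }4-j\text{ in the palette of }e).
\]
All these sums are at most $8$. The columns of $T$ and the rows of $e$ intersect in a \emph{block} with the cells $(i,j)\in[3]^2$. For each edge $(T,e)$ place four particles in $(TX,eY)+[0,\varepsilon)^2$, such that no two of the $12m$ particles share a row or column. Choose $\varepsilon,X,Y$ so that the moves of these four particles into the block of $(T,e)$ are short and all their other moves are long.

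The \emph{pattern of color $i$} is
\[
\{(1,1),\,(1,2),\,(2,1),\,(i,4-i)\}.
\]
Patterns in the blocks of all edges at a vertex produce the line sums of this vertex if, and only if, their colors form its palette. This proves (i).

For (ii), give the cell $(i,j)$ of every block the weight $(i-2)+(j-2)$. The total weight of a solution is determined by the line sums. Since each color occurs $m$ times on either side of $\Gamma$, the columns and the rows each contribute $-6m$. Let the \emph{surplus} of an edge be $4$ plus the weights of the cells reached by its four particles. The $3m$ surpluses are integers with sum $0$.

If the four particles stay in their block, the surplus is nonnegative, and it is zero exactly if they form a pattern. There are at most $k$ other edges, each with surplus at least $-4$. So at most $4k$ edges of the first kind have positive surplus. Hence, for all but at most $5k$ edges, the particles form a pattern in their own block. Color these edges accordingly. If all edges at a vertex $z$ are colored, then their $4\deg z$ particles exhaust the line sums of $z$, so the colors form its palette.
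\end{proof}

The planar construction imposes window constraints in the sense of \cite{AGw} by means of distances. Storing information on the diagonal of an almost triangular pattern is an idea known from \cite{CD}.

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $c:\R^d\to\R$ be convex and $K\in\N\cup\{\infty\}$. Then \TT{K} can be solved in polynomial time if
\begin{enumerate}
\item[(a)] $c$ is degenerate, or
\item[(b)] $d=2$, $K\le2$, and $c$ is separable.
\end{enumerate}
In all other cases it is hard with a linear gap for every fixed $t\ge2$, even if the line sums of $F^{(1)}$ are also at most $K$. If, in these cases, $c\ge0$, then there is no polynomial-time approximation scheme, unless $\P=\NP$.
\end{thm}

\begin{proof}
Cases (a) and (b) are Theorems~\ref{thm:deg} and~\ref{thm:two}. For $t=2$ and $d=2$, the other cases are covered by Theorems~\ref{thm:three} and~\ref{thm:one}.

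Let $t=2$ and $d\ge3$. Normalize so that $c\ge\rho\ge0$, and let $C$ be the maximum of $c$ on the unit ball of some norm. Apply Theorem~\ref{thm:gap} with $r=1$ and $R\ge(C+1)/\delta$. For a yes-instance we have $\opt\le Cn$. So a solution of cost at most $\opt+n$ has at most $\delta n$ long moves, and ($*$) applies. In all three constructions, $F^{(1)}$ satisfies the same bound on the line sums as the second frame.

For $t>2$, repeat the X-rays of the second frame. In each additional step the displacements sum to zero. By Jensen's inequality the step costs at least $nc(0)$, and this is attained if all particles rest. So a solution within $\gamma n$ of the optimum restricts to such a solution for $t=2$.

Finally, the instances obtained from $3$-regular graphs and from yes-instances have solutions whose displacements are bounded by a constant. Hence $\opt=O(n)$ for the original $c$. For $c\ge0$, an approximation scheme would therefore achieve the additive error $\gamma n$.
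\end{proof}

\begin{thm}\label{thm:radial}
Let $t=2$ and $c=h(\|\cdot\|)$, where $\|\cdot\|$ is a norm and $h:[0,\infty)\to\R$ is nondecreasing.
\begin{enumerate}
\item[(i)] If $h$ is constant on $(0,\infty)$, then \TT{\infty} can be solved in polynomial time. Otherwise \TT{K_d} is $\NP$-hard.
\item[(ii)] If $c=\|\cdot\|^s$ with $s>0$, then for every $a\in\N$ it is $\NP$-hard to approximate \TT{K_d} within the factor $2^{n^a}$.
\end{enumerate}
For $d\ge3$, the hardness persists if each plane parallel to $S_1+S_2$ contains at most two particles per frame.
\end{thm}

\begin{proof}
If $h$ is constant on $(0,\infty)$, it is optimal to let as many particles rest as possible. So we maximize $|F^{(1)}\cap F^{(2)}|$, which is a linear objective on the grid.

Otherwise let $h_0$ be the infimum of $h$ on $(0,\infty)$. Choose positive rationals $R$ and $r$ with $h(R)>h_0$ and $h(r)-h_0\le\delta(h(R)-h_0)$. Apply Theorem~\ref{thm:gap} with $\rho=\|\cdot\|$. No particle can rest, so a solution with $k$ long moves costs at least $nh_0+k(h(R)-h_0)$. For a yes-instance, $\opt\le nh(r)$. An optimal solution therefore has $k\le\delta n$, and ($*$) applies.

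For (ii), take $r=1$ and an integer $R$ of polynomial length with $R^s>n2^{n^a}$. For a yes-instance we have $\opt\le n$, so an approximate solution has no long move at all.
\end{proof}

The number two in the last assertion is best possible. With at most one particle per plane the X-rays determine all positions, and \cite[Thm.~1]{AG18} applies. Note also that the reduction in (ii) is parsimonious: the sets $F^{(2)}$ that can be reached at cost at most $n$ correspond bijectively to the perfect matchings.

\subsection{On the complexity of the totally tomographic case}

In the reduction of \cite{AG18}, the set $F^{(1)}$ is determined by its X-rays. This can be achieved for fixed costs as well, if the line sums are not bounded.

\begin{thm}\label{thm:total}
Let $K=\infty$, and let $F^{(1)}$ be specified only by its two X-rays, so that its choice is part of the task. For convex degenerate $c$ the problem can be solved in polynomial time. For every other convex $c$ it is $\NP$-hard, even if $t=2$ and $F^{(1)}$ is uniquely determined. Under the same restrictions, for $c=\|\cdot\|^s$ with $s>0$, it is $\NP$-hard to approximate within $2^{n^a}$ for every $a\in\N$.
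\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:deg} allows an arbitrary choice of $F^{(1)}$. For $d\ge3$, the first frame in Theorem~\ref{thm:gap} is determined by its X-rays. It remains to modify the planar construction. We use a device similar to McGarvey's realization of majority relations \cite{McG}.

For an edge $(T,e)$ form the word that lists all elements other than $e$, then $T$, then $e$, and then all triples other than $T$. Concatenate four copies of each of these words. Give each occurrence of a triple $T$ its own column with $x\in TX+[0,\varepsilon)$. Give each occurrence of an element $e$ its own row with $y\in eY+[0,\varepsilon)$. Let $F^{(1)}$ consist of the intersection points for which the occurrence of the triple precedes that of the element.

Weight each intersection point by the position of its element in the concatenation minus the position of its triple. No weight is zero, and $F^{(1)}$ is the set of points of positive weight. The total weight of a set is determined by its X-rays, so no other set has the X-rays of $F^{(1)}$.

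Put $M=\binom{12m}{2}$. Any two of the $12m$ words contribute exactly one point near each anchor $(TX,eY)$. In addition, each word contributes one point near the anchor of its own edge. So there are $M+4$ particles near $(TX,eY)$ if $(T,e)$ is an edge, and $M$ otherwise.

In the second frame, add for each triple $T$ the columns $x=TX+i\varepsilon$, $4\le i\le M$, initially with sum $0$. Then increase all $mM$ column sums by $3\nu$, and add for each element $e$ the row $y=eY+4\varepsilon$ with sum $mM$. The $3\nu$ new rows must be full. They account for $M$ points near each anchor, and the remaining points have the former X-rays. Choose $\varepsilon,X,Y$ so that moves near one anchor have norm at most $1$, while $\rho\ge R$ on all other moves.

A yes-instance again has a solution with moves of norm at most $1$. In a solution without long moves, each former block contains four points if it belongs to an edge, and none otherwise. The weight argument in Theorem~\ref{thm:gap} then gives an admissible coloring of all edges. The number $n$ is polynomial in $m$ and independent of $R$. For convex $c\ge\rho$ take $R>Cn$, where $C$ is the maximum of $c$ on the unit ball. For $c=\|\cdot\|^s$ take $\rho=\|\cdot\|$ and $R^s>n2^{n^a}$. An optimal or approximate solution, respectively, then yields a perfect matching.
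\end{proof}

\section{Conclusion}\label{sec:concl}

The hardness of tracking from two X-rays does not depend on the freedom to choose the costs. Among nondegenerate convex costs, and with the first frame known, only separable costs in the plane with at most two particles per line are tractable, unless $\P=\NP$. In that case one matching computation solves the problem for any number of frames.

Two questions about the plane remain open. For the total path length, Corollary~\ref{cor:approx} gives a constant-factor approximation for line sums at most $2$, while Theorem~\ref{thm:radial} excludes even exponential factors for line sums $8$. For the bounds $3,\dots,7$ we have only excluded approximation schemes. Further, when the first frame is not given, our planar hardness proof needs unbounded line sums, and we have not classified the bounded case.

\end{document}
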